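\documentclass[aps,pra,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\Imm}{\mathop{\mathrm{Im}}\nolimits}
\begin{document}
\title{Time of arrival with resonances and bound states: Exact delays, optimal advances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

1$^{st}$ Part: {\bf The trace of a resonance}.
\begin{itemize}
\item Arrival before a deadline, in one dimension.
\item One pole, one positive operator.
\item An exact sum rule for the distribution of arrival times, with no background term.
\item The exponential law and its error.
\end{itemize}
Lesson 1: {\sl The scattering states contain every resonance, as a density matrix}.

\vspace*{0.1in}

2$^{nd}$ Part: {\bf Overtaking the free particle}.
\begin{itemize}
\item Known to be impossible without bound states. Always possible with them.
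\item A small free arrival probability $\varepsilon$ can grow to a constant times $\varepsilon\log^2(1/\varepsilon)$. The exact constant, for every potential.
\item With $N$ bound states the largest gain in probability is $c_N\le\tanh(2GN/\pi)$, where $G$ is Catalan's constant.
\item The optimum: $c_1\approx0.377$ and $1-c_N\sim4\sqrt N\,e^{-4GN/\pi}$.
\end{itemize}
Lesson 2: {\sl Only bound states give an advantage, and their number limits it}.
\end{abstract}

\maketitle

\section*{The trace of a resonance}

A particle comes in from the left, crosses a potential and meets a detector. What is the probability that the detector has clicked by the instant $t$? Take $\hbar=2m=1$, $H=-d^2/dq^2+V(q)$ and $E=k^2$, with $V$ real and $\int(1+|q|)|V|\,dq<\infty$. For a state $\varphi\in L^2(0,\infty)$ in the energy representation put
$$
A_\varphi(t)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-iEt}\varphi(E)\,dE,\qquad F_\varphi(t)=\int_{-\infty}^t|A_\varphi(s)|^2ds .
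$$
Then $|A_\varphi|^2$ is Kijowski's distribution of arrival times~\cite{kijowski}. The phase that locates the detector is included in $\varphi$. Le\'on, Julve, Pitanga and de Urr\'{\i}es~\cite{leon} extended the distribution to interacting particles. Behind the potential their prescription replaces $\varphi$ by $T\varphi$, where $T(k)$ is the transmission amplitude. So the free and the transmitted particle meet the deadline $t$ with probabilities
$$
F_0(t)=F_\varphi(t),\qquad F_V(t)=F_{T\varphi}(t).
$$
We do not divide $F_V$ by the transmission probability.

Lamata and Le\'on~\cite{lamata} reported that this formalism explains the Hartman effect but fails for resonances, and proposed adding Gamow vectors to the scattering states. Gamow expansions of amplitudes are well known~\cite{gamow}, but their terms are not normalizable and they interfere, so none of them is a probability. For probabilities, the strongest general result that we know is due to Kiukas, Ruschhaupt and Werner~\cite{krw}. For a bounded potential of compact support:
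\begin{center}
{\sl If $H$ has no bound states, then $F_V(t)\le F_0(t)$ for all states and all times.}
\end{center}
This leaves two questions. Where is the probability that has been delayed? And what happens if there are bound states? For the second there are bounds on the phase time, due to Muga, Egusquiza, Damborenea and Delgado~\cite{muga} in the tradition of van Kampen and Wigner~\cite{wigner}, and a study of the shift of wave packets in Eckart wells~\cite{sokolovski}. These do not bound $F_V-F_0$. Theorem 1 below answers the first question. Theorems 2 and 3, our main results, answer the second with sharp constants.

We use the following facts of scattering theory~\cite{dt}. There are finitely many bound states, with distinct energies $-\kappa_1^2,\dots,-\kappa_N^2$. In $\Imm k>0$ the only poles of $T$ are simple ones at the $i\kappa_j$, and
\begin{equation}\label{fact}
T=B\,T_0,\qquad B(k)=\prod_{j=1}^N\frac{k+i\kappa_j}{k-i\kappa_j},\qquad T_0\ \mbox{analytic},\quad |T_0|\le1 .
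\end{equation}
Any set of distinct $\kappa_j>0$ is realized by a reflectionless potential, for which $T=B$~\cite{kay}.

Extend $\varphi$ by zero to $E<0$. Let $\Pi$ be the projector of $L^2(\mathbf R)$ onto the functions whose amplitude $A$ vanishes for $t>0$, and let $M$ be its compression to $L^2(0,\infty)$. With $\varphi_t=e^{-iEt}\varphi$,
$$
F_\varphi(t)=\|\Pi\varphi_t\|^2=\langle\varphi_t|M|\varphi_t\rangle,\qquad M(E,E')=\frac1{2\pi i\,(E-E'-i0)} .
$$
The operator $1-M$ is the arrow of time operator of Strauss, Silman, Machnes and Horwitz~\cite{strauss}. What does one pole do to $M$?

\medskip\noindent{\bf Lemma 1.} {\sl For nonreal $z$ let $\beta_z(k)=(k-\bar z)/(k-z)$. Then
$$
\beta_z^\dagger M\beta_z-M=\mathrm{sign}(\Imm z)\,C_z,\qquad C_z\ge0,\qquad \tr C_z=1-\frac{|\arg z|}\pi .
$$}

\noindent{\sl Proof.} For real $k,k'$ we have $\overline{\beta_z(k)}\beta_z(k')-1=2i\Imm z\,(k-k')/[(k-\bar z)(k'-z)]$. Dividing by $2\pi i(k^2-k'^2)$ gives
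$$
C_z(E,E')=\frac{|\Imm z|}{\pi\,(k+k')(k-\bar z)(k'-z)} .
$$
This kernel is positive definite, because $1/(k+k')=\int_0^\infty e^{-kr}e^{-k'r}dr$. Its trace is $\pi^{-1}\int_0^\infty|\Imm z|\,|k-z|^{-2}dk$, which has the stated value. $\square$

\medskip
So poles below the axis delay the particle, and poles above it advance the particle. To add them up we must watch both exits. For the rest of this part let $V$ be bounded, and let $[-\ell,\ell]$ be the convex hull of its support. The incoming amplitudes at $q=\mp\ell$ form a vector $\varphi\in L^2(0,\infty)\otimes\mathbf C^2$. The outgoing ones are $\Theta\varphi$, where
$$
\Theta(k)=e^{2ik\ell}\begin{pmatrix}T&R_+\\R_-&T\end{pmatrix}
$$
and $R_\pm$ are the reflection amplitudes. Now $F_\varphi$ and $F_{\Theta\varphi}$ include a sum over the two components.

The matrix $\Theta$ is meromorphic in the plane and unitary on the real axis. In the closed upper half plane it is bounded, apart from simple poles at the $i\kappa_j$~\cite{dt}. The function $W=2ik/T$ is entire, its zeros are symmetric under $z\to-\bar z$, and~\cite{zworski}
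\begin{equation}\label{type}
\det\Theta=-e^{4ik\ell}\,\frac{W(-k)}{W(k)},\qquad \lim_{y\to+\infty}\frac{|W(iy)|}{2y}=1,\qquad \limsup_{y\to+\infty}\frac{\log|W(-iy)|}{y}=4\ell .
\end{equation}
List the poles of $T$ as follows: first $z_n=i\kappa_n$ for $n\le N$, and then those of the lower half plane, with multiplicity and in any order. A {\sl resonance} is a pair $z,-\bar z$ with $z$ in the open fourth quadrant. We write $z^2=E_r-i\Gamma/2$.

\medskip\noindent{\bf Theorem 1.} {\sl There are positive operators $\rho_n$, with $\tr\rho_n=1-|\arg z_n|/\pi$, such that for every normalized $\varphi$ and every $t$
\begin{equation}\label{sum}
\underbrace{1-F_\varphi(t)}_{\mbox{\scriptsize not yet in}}+\underbrace{F_{\Theta\varphi}(t)}_{\mbox{\scriptsize already out}}+\sum_{n>N}\langle\varphi_t|\rho_n|\varphi_t\rangle-\sum_{n\le N}\langle\varphi_t|\rho_n|\varphi_t\rangle=1 .
\end{equation}
The two poles of a resonance together contribute a density matrix. It is the sum of a Breit--Wigner term $|\tilde g\rangle\langle\tilde g|$, given below, and a positive remainder of trace $2|\arg z|/\pi$. For $E_r>0$ this trace is less than $\Gamma/(2\pi E_r)$.}

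\medskip\noindent{\sl Proof.} We remove the poles one at a time by Potapov's method~\cite{potapov}. For unit vectors $e_n\in\mathbf C^2$, to be chosen, put
$$
b_n=1+(\beta_{z_n}-1)|e_n\rangle\langle e_n|,\qquad Q_n=b_n\cdots b_1,\qquad Q_0=1,\qquad\Theta_n=\Theta\,Q_n^{-1}.
$$
All these matrices are unitary for real $k$, and $\det b_n=\beta_{z_n}$.

Let $n\le N$. The determinant of $\Theta_{n-1}$ has at most a simple pole at $z_n$, so the residue of $\Theta_{n-1}$ there has rank one. Take $e_n$ orthogonal to the kernel of the residue. Then $\Theta_n$ is regular at $z_n$. After $N$ steps we reach a matrix $\Theta_N$ that is analytic and bounded in the upper half plane, and hence a contraction there.

Its determinant is an inner function, analytic across the real axis, whose zeros are the $\bar z_n$ with $n>N$. It is therefore a Blaschke product times $e^{i\tau k}$, with $\tau\ge0$. By (\ref{type}), $\limsup y^{-1}\log|\det\Theta_N(iy)|=0$, so $\tau=0$.

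For $n>N$ take $e_n$ in the kernel of $\Theta_{n-1}(\bar z_n)$. Then $\Theta_n$ is again an analytic contraction, and
$$
|\det\Theta_n(i)|=\prod_{j>n}|\beta_{z_j}(i)|\longrightarrow1 .
$$
Both singular values of $\Theta_n(i)$ thus tend to $1$, and there are constant unitary matrices $O_n$ with $\Theta_n(i)-O_n\to0$. Poisson's formula gives, in Hilbert--Schmidt norm,
$$
\int_{-\infty}^\infty\|\Theta_n(k)-\Theta_n(i)\|_2^2\,\frac{dk}{\pi(1+k^2)}=2-\|\Theta_n(i)\|_2^2\longrightarrow0 .
$$
Since $|Q_n\varphi_t|=|\varphi|$ at each energy, dominated convergence yields $\|\Theta\varphi_t-O_nQ_n\varphi_t\|\to0$. Constant matrices commute with $M$, so $F_{\Theta\varphi}(t)=\lim F_{Q_n\varphi}(t)$. By Lemma 1,
$$
Q_n^\dagger MQ_n-Q_{n-1}^\dagger MQ_{n-1}=\mathrm{sign}(\Imm z_n)\,\rho_n,\qquad\rho_n=Q_{n-1}^\dagger\big(C_{z_n}\otimes|e_n\rangle\langle e_n|\big)Q_{n-1}.
$$
Summing over $n$ proves (\ref{sum}).

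Now let $z=z_n$ lie in the fourth quadrant, with $\alpha=|\arg z|$. The traces for $z$ and $-\bar z$ are $1-\alpha/\pi$ and $\alpha/\pi$, and they add up to $1$. We have $\beta_z=\tilde\beta\,\beta_{-\bar z}$, with $\tilde\beta=(E-\bar z^2)/(E-z^2)$. The computation of Lemma 1, done in the variable $E$, gives $M-\tilde\beta^\dagger M\tilde\beta=|g\rangle\langle g|$, where
$$
g(E)=\frac{\sqrt{\Gamma/2\pi}}{E-E_r-i\Gamma/2},\qquad E>0 .
$$
Hence $C_z=|g\rangle\langle g|+\tilde\beta^\dagger C_{-\bar z}\tilde\beta$. Put $\tilde g=Q_{n-1}^\dagger(g\otimes e_n)$. What is left of the pair is a sum of two positive operators, each of trace $\alpha/\pi$. Finally, $\tan2\alpha=\Gamma/2E_r$. $\square$

\medskip
Where is the exponential law? With $\chi=\langle e_n|Q_{n-1}\varphi\rangle_{\mathbf C^2}$, the identity $1/(E-z^2)=-i\int_0^\infty e^{i(E-z^2)s}ds$ gives
$$
|\langle\tilde g|\varphi_t\rangle|^2=\Gamma\,\Big|\int_0^\infty e^{-iE_rs-\Gamma s/2}A_\chi(t-s)\,ds\Big|^2 .
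$$
This is the probability held by the resonance, with an error below $\Gamma/(2\pi E_r)$ for every state and every time. Suppose that there are no bound states and that we list this resonance first. Then $A_\chi$ is simply the incoming amplitude in the channel $e_1$, the channel of the time-reversed Gamow solution. The individual $\rho_n$ depend on the order of the list, as in any orthogonalization, but their traces do not.

For waves with linear dispersion, the analogue of (\ref{sum}) is the familiar decomposition of the Lax--Phillips space~\cite{lax}, with one projector for each pole. Normalizable approximate resonance states for a Schr\"odinger particle were built by Strauss, Horwitz and Volovick~\cite{volovick}. The new point here is the factor $1/(k+k')$. It turns projectors into mixed states, and with these the identity is exact on positive energies alone. The delays sought in~\cite{lamata} need no states beyond the scattering ones.

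\section*{Overtaking the free particle}

The only negative terms in (\ref{sum}) belong to the bound states. How much can be gained from them? We return to general $V$ and to a single detector behind the potential. Replacing $\varphi$ by $\varphi_t$, we may put the deadline at $t=0$.

The result of~\cite{krw} rests on one observation. The range of $1-\Pi$ is the Hardy space of the upper half $E$ plane. So if $S$ is bounded and analytic for $\Imm E>0$, then $\Pi S=\Pi S\Pi$ and
\begin{equation}\label{hardy}
\|\Pi S\varphi\|\le\|S\|_\infty\|\Pi\varphi\| .
\end{equation}
For $N=0$ one takes $S=T$. A bound state puts a pole on the negative $E$ axis, and this choice is no longer allowed.

It helps to pass to the variables $x=\log k$ and $x_j=\log\kappa_j$, through the unitary map $f(x)=\sqrt2\,k\,\varphi(k^2)$. The half plane $\Imm E>0$ becomes the strip $0<\Imm x<\pi/2$. The kernel of $M$ becomes $1/[2\pi i\sinh(x-x'-i0)]$, and its Fourier transform gives the known diagonal form~\cite{strauss}
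\begin{equation}\label{mellin}
M=m(\nu)=\frac1{1+e^{\pi\nu}},\qquad\nu=-i\frac d{dx} .
\end{equation}

Consider first a deadline that the free particle almost never meets.

\medskip\noindent{\bf Theorem 2.} {\sl Let $N\ge1$ and $\gamma=\max_j|\mathrm{Res}_{k=i\kappa_j}T|/\kappa_j$. As $\varepsilon\to0$,
$$
\sup\{F_V(t):\ \|\varphi\|=1,\ F_0(t)\le\varepsilon\}=\big(1+o(1)\big)\,\frac{4\gamma^2}{\pi^4}\;\varepsilon\log^2\frac1\varepsilon .
$$}

Together with (\ref{hardy}), this gives an alternative:
\begin{center}
{\sl Either} there are no bound states and $F_V\le F_0$ always, {\sl or} the ratio $F_V/F_0$ is unbounded.
\end{center}

\noindent{\sl Proof.} Let $r_j=\mathrm{Res}_{k=i\kappa_j}T/\kappa_j$. Since $\sech(x-x_j)=2\kappa_jk/(k^2+\kappa_j^2)$, Eq.~(\ref{fact}) shows that
$$
T=\sum_jr_j\sech(x-x_j)+T_1 ,
$$
with $T_1$ bounded and analytic for $\Imm E>0$. By (\ref{hardy}), $T_1$ contributes $O(\sqrt\varepsilon)$ to $\sqrt{F_V}=\|M^{1/2}Tf\|$.

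Let $\hat f(\nu)$ be the Fourier transform of $f$ and put $a=m^{1/2}\hat f$, so that $\|a\|^2=F_0\le\varepsilon$. The transform of $M^{1/2}\sech(x-x_j)f$ is $\int e^{-ix_j(\nu-\nu')}L(\nu,\nu')\,a(\nu')\,d\nu'$, where
$$
L(\nu,\nu')=\frac12\sech\frac{\pi(\nu-\nu')}2\,\sqrt{\frac{m(\nu)}{m(\nu')}}=m(\nu-\nu')\sqrt{\frac{m(-\nu)}{m(-\nu')}} .
$$
Define $P$ by $m(P)=\varepsilon$, so that $P\sim\pi^{-1}\log(1/\varepsilon)$. We split the integral over $\nu'$ in three.

i) $\nu'<0$. Here $m(\nu')\ge1/2$, so $L$ is dominated by an integrable function of $\nu-\nu'$. The contribution is $O(\sqrt\varepsilon)$.

ii) $\nu'>P$. Here we use $\|\hat f\|\le1$. The kernel acting on $\hat f$ has modulus $m(\nu-\nu')\,m(-\nu)^{1/2}e^{-\pi\nu'/2}$. Its squared Hilbert--Schmidt norm is at most $\int_P^\infty(\nu'+2/\pi)e^{-\pi\nu'}d\nu'$, so the contribution is $O(\sqrt{\varepsilon P})$.

iii) $0<\nu'<P$. The difference between $L$ and the indicator function of $0<\nu<\nu'$ is bounded by a constant times $e^{-\pi|\nu|/2}+e^{-\pi|\nu-\nu'|}$. Replacing $L$ by the indicator therefore costs $O(\sqrt P)$ in Hilbert--Schmidt norm, and $O(\sqrt{\varepsilon P})$ in the result.

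Altogether $\sqrt{F_V}=\|Z_Pa\|+O(\sqrt{\varepsilon P})$, where $Z_P$ acts on $L^2(0,P)$. After the rescaling $\nu=P\sigma$,
$$
Z_P=P\sum_jr_j\,e^{-iPx_j\sigma}\,{\cal V}\,e^{iPx_j\sigma},\qquad({\cal V}a)(\sigma)=\int_\sigma^1a(\sigma')\,d\sigma' .
$$
The Volterra operator $\cal V$ is compact and has norm $2/\pi$. Approximate it by an operator that acts within a finite dimensional subspace $X$. The $x_j$ are distinct, so by the Riemann--Lebesgue lemma the subspaces $e^{-iPx_j\sigma}X$ become mutually orthogonal as $P\to\infty$. Hence $\|Z_P\|/P\to2\gamma/\pi$, and the upper bound follows.

For the lower bound choose $a$ supported in $(0,P)$, attaining the norm of $Z_P$, and with $\|a\|^2$ just below $\varepsilon$. Then $\|f\|^2\le\|a\|^2/m(P)<1$. Complete the state to a unit vector by adding a multiple of a fixed packet delayed by a time $s$. As $s\to\infty$ the effect of this packet on $F_0$ and $F_V$ tends to zero. $\square$

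\medskip
We turn to the absolute gain. Define
$$
c_N=\sup\,[F_V(t)-F_0(t)],
$$
where the supremum runs over all normalized states, all times and all potentials with $N$ bound states. No limit is placed on their depth or range. Like the backflow constant of Bracken and Melloy~\cite{bracken}, $c_N$ is a pure number. Classically, a well of suitable size raises the probability from $0$ to $1$. To state the quantum answer we need the even function
$$
u(x)=\frac1\pi\int_{|x|}^\infty\frac{y\,dy}{\cosh y},\qquad u(0)=\frac{2G}\pi ,
$$
where $G=0.9159\ldots$ is Catalan's constant.

\medskip\noindent{\bf Theorem 3.} {\sl (a) For every potential with $N$ bound states, every normalized state and every $t$,
$$
F_V(t)-F_0(t)\le\tanh\Big(\max_x\sum_ju(x-\log\kappa_j)\Big)\le\tanh\frac{2GN}\pi .
$$
(b) As $N\to\infty$,
$$
1-c_N=4\sqrt N\,e^{-4GN/\pi}\,\big(1+O(1/N)\big).
$$
(c) For $N=1$, and for all sufficiently large $N$, $c_N$ is the largest eigenvalue of the kernel
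$$
D_N(x,x')=\frac{\sin[N(\arctan e^x-\arctan e^{x'})]}{\pi\sinh(x-x')}
$$
on $L^2(\mathbf R)$. It is approached by reflectionless potentials whose $N$ levels coalesce.}

\medskip
The proof starts with a reduction. Applying (\ref{hardy}) with $S=T_0$ to the state $B\varphi$ gives $F_V\le F_{B\varphi}$. So the reflectionless potential with the same levels does at least as well as $V$, for each state and at each time. Its best gain is
$$
c=\|D\|,\qquad D=B^\dagger MB-M .
$$
By Lemma 1, $D$ is positive and has trace $N/2$. The number $c$ is continuous in $(x_1,\dots,x_N)$ and invariant under a common translation. Therefore $c_N$ is its supremum over $\mathbf R^N$, coincident points included. On the real axis
$$
B=e^{i\theta},\qquad\theta(x)=2\sum_j\arctan e^{x_j-x}.
$$
When all $x_j=0$, the kernel of $D$ is $e^{-i\theta(x)/2}D_N(x,x')\,e^{i\theta(x')/2}$. This proves (c) for $N=1$.

For large $N$ the kernel oscillates, and $c$ is exponentially close to $1$. The next lemma exchanges the oscillating phase for a positive weight.

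\medskip\noindent{\bf Lemma 2.} {\sl Put $U(x)=\sum_ju(x-x_j)$, $w=e^{2U}$, $K=\sech\pi\nu$ and $J=\tanh\pi\nu$. Then
\begin{equation}\label{Lambda}
\Lambda:=\frac{1+c}{1-c}=\max_{\chi,d\in L^2}\frac{\int w\,|K^{1/2}\chi+Jd|^2dx}{\|\chi\|^2+\langle d|K|d\rangle+\int w|d|^2dx}=\Big\|w^{1/2}\big[K+J(w+K)^{-1}J\big]w^{1/2}\Big\| .
\end{equation}}

\noindent{\sl Proof.} We have $1+D=YY^\dagger$, with $Y(a_+,a_-)=(1-M)^{1/2}a_++B^\dagger M^{1/2}a_-$. So $1+c=\|Y\|^2$, and this norm is attained because $D$ is compact and positive. Put $h_+=(1-M)^{1/2}a_+$ and $h_-=M^{1/2}a_-$. By (\ref{mellin}),
\begin{equation}\label{quot}
1+c=\max\frac{\|h_++B^\dagger h_-\|^2}{\|h_+\|^2+\|h_-\|^2+{\cal E}},\qquad{\cal E}=\|e^{-\pi\nu/2}h_+\|^2+\|e^{\pi\nu/2}h_-\|^2 .
\end{equation}
By the Paley--Wiener theorem for a strip~\cite{paley}, $h_\pm$ range over the Hardy spaces of the strips $0<\pm\Imm x<\pi/2$. The two terms of $\cal E$ are their squared norms on the lines $\Imm x=\pm\pi/2$.

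Consider the function
$$
\omega(x)=\frac1\pi\int_x^{x+\infty}\frac{\zeta-i\pi/2}{\cosh\zeta}\,d\zeta .
$$
The zero of the numerator cancels the pole at $i\pi/2$, so $\omega$ is analytic and bounded on the closed upper strip. On the real axis $\omega=u(x)-i\arctan e^{-x}$. On the upper edge $\zeta=y+i\pi/2$ the integrand is $y/(i\sinh y)$, so $\omega$ is purely imaginary there.

Let $\Omega(x)=\sum_j\omega(x-x_j)$, and substitute
$$
h_+\to e^{\Omega(x)}h_+,\qquad h_-\to e^{\overline{\Omega(\bar x)}}h_- .
$$
These maps are bijections of the two Hardy spaces, and they leave $\cal E$ unchanged. On the real axis the factors are $e^{U\mp i\theta/2}$, so they cancel the relative phase $B^\dagger$. The quotient in (\ref{quot}) becomes
$$
\frac{\int w|h_++h_-|^2}{\int w\,(|h_+|^2+|h_-|^2)+{\cal E}} .
$$
With $s=h_++h_-$ and $d=h_+-h_-$, it follows that
$$
\frac{1-c}{1+c}=\frac2{1+c}-1=\min\frac{\int w|d|^2+2{\cal E}}{\int w|s|^2} .
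$$
Completing the square,
$$
2{\cal E}=\frac12\int\Big(e^{-\pi\nu}|\hat s+\hat d|^2+e^{\pi\nu}|\hat s-\hat d|^2\Big)d\nu=\int\Big(\cosh\pi\nu\,|\hat s-\tanh\pi\nu\;\hat d|^2+\sech\pi\nu\,|\hat d|^2\Big)d\nu .
$$
So the admissible pairs are exactly those with $s=K^{1/2}\chi+Jd$ and $\chi,d\in L^2$. This gives the maximum in (\ref{Lambda}). That maximum is the squared norm of the row operator $w^{1/2}\big(K^{1/2},\,J(w+K)^{-1/2}\big)$, which is the last expression in (\ref{Lambda}). $\square$

\medskip\noindent{\sl Proof of (a).} Since $w\ge1$ and $J^2=1-K^2$, we have
$$
K+J(w+K)^{-1}J\le K+J^2(1+K)^{-1}=1 .
$$
Hence $\Lambda\le\max w$, that is, $c\le\tanh\max U$. Also $\max U\le Nu(0)$. $\square$

\medskip\noindent{\sl Proof of (b).} Let $v=e^{2Nu}-1$ and $I=\int v\,dx$. The function $u$ decreases in $|x|$, decays exponentially, and equals $u(0)-x^2/2\pi+O(x^4)$ near zero. Laplace's method gives
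\begin{equation}\label{laplace}
I=\frac\pi{\sqrt N}\,e^{4GN/\pi}\big(1+O(1/N)\big),\qquad\int x^2v\,dx=O(I/N).
\end{equation}
The kernels of $K$ and $J$ are $1/[2\pi\cosh\frac{x-x'}2]$ and the principal value of $i/[2\pi\sinh\frac{x-x'}2]$.

For a lower bound take all $x_j=0$, so that $w=1+v$. We use the trial function $v^{1/2}$ and the inequality $\sech y\ge1-y^2/2$:
\begin{equation}\label{lower}
\Lambda\ge\|w^{1/2}Kw^{1/2}\|\ge\|v^{1/2}Kv^{1/2}\|\ge\frac{\langle v|K|v\rangle}I\ge\frac I{2\pi}\big(1-O(1/N)\big).
\end{equation}

For the upper bound let the $x_j$ be arbitrary. Since $(w+K)^{-1}\le w^{-1}$,
\begin{equation}\label{upper}
\Lambda\le\|w^{1/2}K^{1/2}\|^2+\|w^{1/2}Jw^{-1/2}\|^2 .
\end{equation}
Convexity of the exponential gives $w(x)-1\le N^{-1}\sum_jv(x-x_j)$. Therefore
\begin{equation}\label{first}
\|w^{1/2}K^{1/2}\|^2\le1+\tr\big[K^{1/2}(w-1)K^{1/2}\big]\le1+\frac I{2\pi} .
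\end{equation}

The kernel of $w^{1/2}Jw^{-1/2}-J$ is that of $J$ multiplied by $e^\tau-1$, where $\tau=U(x)-U(x')$. Symmetrize in $x,x'$ and use $(e^\tau-1)^2+(e^{-\tau}-1)^2\le4\sinh^2\tau$. Then use the convexity of $\sinh^2$, as we just did for the exponential. The result is
$$
\|w^{1/2}Jw^{-1/2}-J\|_2^2\le\frac1{\pi^2}\iint_{|x|\le|x'|}\frac{\sinh^2\tau_N}{\sinh^2\frac{x-x'}2}\,dx\,dx',\qquad\tau_N=N[u(x)-u(x')]\ge0 .
$$
Let $N$ be large and put $y_N=\log(N/20)$. In the region $|x|\le1$, $|x'|\ge y_N$ we use $\sinh^2\tau_N\le e^{2Nu(x)}$. This region contributes $O\big((I+2)e^{-y_N}\big)=O(I/N)$.

In the remaining region $\tau_N\le N\max\{u(1),\,u(0)-u(y_N)\}$. From $u(y)\ge ye^{-y}/\pi$ we get $2Nu(y_N)\ge12y_N$, so $e^{2\tau_N}=O(N^{-12}e^{2Nu(0)})$ there. We also have $\sinh\tau_N\le\tau_Ne^{\tau_N}$ and
$$
\iint\frac{[u(x)-u(x')]^2}{\sinh^2\frac{x-x'}2}\,dx\,dx'\le\|u'\|^2\int\frac{y^2\,dy}{\sinh^2(y/2)}<\infty .
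$$
So this region contributes $O(N^{-10}e^{2Nu(0)})$, which is again $O(I/N)$. Since $\|J\|=1$, we have shown that, uniformly in the $x_j$,
\begin{equation}\label{second}
\|w^{1/2}Jw^{-1/2}\|^2=O(I/N).
\end{equation}
Equations (\ref{lower})--(\ref{second}) give $\sup\Lambda=(I/2\pi)(1+O(1/N))$. Now use $1-c=2/(1+\Lambda)$ and (\ref{laplace}). $\square$

\medskip\noindent{\sl Proof of (c) for large $N$.} Call a configuration $(x_j)$ {\sl good} if $0$ is a median of the $x_j$ and its $\Lambda$ is at least that of the coalesced configuration. By translation invariance it is enough to study good configurations. All estimates below are uniform over them.

Fix $\delta>0$. From $\Lambda\le\max w$, (\ref{laplace}) and (\ref{lower}) we get $\max U\ge Nu(0)-O(\log N)$. So all but $O(\log N)$ of the $x_j$ lie within $\delta$ of a point where $U$ is maximal. For large $N$ the median does too. It follows that
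$$
U(x)\le Nu(\delta)+O(\log N)\qquad\mbox{for }|x|>3\delta .
$$

Take an optimal pair $(\chi,d)$ in (\ref{Lambda}), normalized so that the denominator is $1$, and let $s=K^{1/2}\chi+Jd$. Then $\|s\|^2\le2$, and $d\mu=w|s|^2dx/\Lambda$ is a probability measure. Its mass in $|x|>3\delta$ is at most $2e^{2Nu(\delta)+O(\log N)}/\Lambda$, which tends to zero. As $\delta$ is arbitrary, $\mu$ concentrates at the origin.

Next let $\eta=\int w|d|^2$. By (\ref{first}) and (\ref{second}),
$$
\sqrt\Lambda\le\sqrt{(1+I/2\pi)(1-\eta)}+O\big(\sqrt{I/N}\big).
$$
Comparison with (\ref{lower}) forces $\eta\to0$.

Suppose that some $|x_j|>1$, and move that point to $0$. This multiplies $w$ by $e^{2u(x)-2u(x-x_j)}$, a function that is uniformly bounded and uniformly Lipschitz. For the same pair $(\chi,d)$, the quotient in (\ref{Lambda}) is multiplied by
$$
e^{2u(0)-2u(x_j)}+o(1)\ge e^{2u(0)-2u(1)}+o(1),
$$
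which exceeds $1$ for large $N$. The new configuration is still good. After at most $N$ such moves all the points lie in $[-1,1]$. By compactness, the supremum of $\Lambda$ over $\mathbf R^N$ is attained at a good configuration in $[-1,1]^N$.

At that configuration, the quotient with the optimal pair held fixed is also maximal, so it is stationary in each $x_j$. This says that $\psi'(x_j)=0$ for all $j$, where
$$
\psi(y)=\int u(x-y)\,\big[d\mu(x)-w|d|^2dx\big].
$$
But $\psi''=u''+o(1)$ uniformly, and $u''(y)=-(1-y\tanh y)/(\pi\cosh y)$ is strictly negative on $[-1,1]$. For large $N$, then, $\psi'$ has at most one zero in $[-1,1]$, and all the $x_j$ coincide. $\square$

\medskip
How large is the gain with a single bound state? The extremal potential is the P\"oschl--Teller well $-2\kappa^2\sech^2\kappa q$, for any $\kappa$, and
$$
D_1(x,x')=\frac1{2\pi\sqrt{\cosh x}\,\cosh\frac{x-x'}2\,\sqrt{\cosh x'}} .
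$$
The trial function $(\cosh x)^{-1/2}$ and the trace of $D_1^2$ give
$$
c_1\ge\frac1\pi\int\frac{dy}{\cosh^2y\,\cosh2y}=1-\frac2\pi,\qquad
c_1^2\le\frac1{2\pi^2}\int\frac{y\,dy}{\sinh y\,\cosh^2(y/2)}=\frac14-\frac1{\pi^2} .
$$
Hence $0.363<c_1<0.386$. The same kernel has appeared in a very different subject. After $x\to x/2$, the operator $D_1/4$ is the density operator of the Fermi gas of ABJM theory at level $2$~\cite{putrov}. Thus $c_1=4e^{-E_0}$, where $E_0$ is the ground state energy of that problem. Its published value~\cite{kallen}, $E_0\approx2.3624$, gives $c_1\approx0.377$.

The upper bounds do not depend on Kijowski's choice of detector. Any time-covariant arrival observable is obtained by multiplying $\varphi$ by a vector valued function of $E$, of norm at most one, before computing $F$~\cite{werner,krw}. This multiplication commutes with $T$, and our operator estimates hold unchanged for vector valued functions. So the upper bounds of Theorems 2 and 3 apply to all such detectors and, by purification, to mixed states.

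Nor do the constants $c_N$ depend on allowing infinite tails. A reflectionless potential is negative, so cutting it off far away leaves exactly $N$ bound states. The transmission amplitude converges pointwise as the cut recedes. Thus $c_N$ is also optimal among the bounded potentials of compact support considered in~\cite{krw}, once bound states are admitted.

One point is left open. We have not proved that coalescing levels are optimal for the finitely many $N\ge2$ below the threshold in Theorem 3(c), and we have not computed that threshold. For those $N$, the constant $c_N$ is the supremum over the levels of the explicit norm $\|D\|$. It lies between $\|D_N\|$ and $\tanh(2GN/\pi)$.

\begin{thebibliography}{99}
\bibitem{kijowski} J. Kijowski, Rep. Math. Phys. {\bf 6}, 361 (1974).
\bibitem{leon} J. Le\'on, J. Julve, P. Pitanga and F. J. de Urr\'{\i}es, Phys. Rev. A {\bf 61}, 062101 (2000), quant-ph/0002011.
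\bibitem{lamata} L. Lamata and J. Le\'on, {\sl Time of arrival with resonances: Beyond scattering states}, quant-ph/0312034.
\bibitem{gamow} T. Berggren, Nucl. Phys. A {\bf 109}, 265 (1968); G. Garc\'{\i}a-Calder\'on and R. Peierls, Nucl. Phys. A {\bf 265}, 443 (1976).
\bibitem{krw} J. Kiukas, A. Ruschhaupt and R. F. Werner, {\sl Tunneling times with covariant measurements}, Found. Phys. {\bf 39}, 829 (2009), arXiv:0907.1792.
\bibitem{muga} J. G. Muga, I. L. Egusquiza, J. A. Damborenea and F. Delgado, Phys. Rev. A {\bf 66}, 042115 (2002), quant-ph/0206181.
\bibitem{wigner} N. G. van Kampen, Phys. Rev. {\bf 91}, 1267 (1953); E. P. Wigner, Phys. Rev. {\bf 98}, 145 (1955).
\bibitem{sokolovski} X. Guti\'errez de la Cal, M. Pons and D. Sokolovski, {\sl Speed-up and slow-down of a quantum particle}, arXiv:2203.04309.
\bibitem{dt} L. D. Faddeev, Trudy Mat. Inst. Steklov {\bf 73}, 314 (1964); P. Deift and E. Trubowitz, Comm. Pure Appl. Math. {\bf 32}, 121 (1979); V. A. Marchenko, {\sl Sturm--Liouville Operators and Applications} (Birkh\"auser, 1986), Ch. 3.
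\bibitem{kay} I. Kay and H. E. Moses, J. Appl. Phys. {\bf 27}, 1503 (1956).
\bibitem{strauss} Y. Strauss, J. Silman, S. Machnes and L. P. Horwitz, arXiv:0802.2448 and arXiv:1101.3969.
\bibitem{zworski} M. Zworski, J. Funct. Anal. {\bf 73}, 277 (1987); E. Korotyaev, Inverse Problems {\bf 21}, 325 (2005).
\bibitem{potapov} V. P. Potapov, Trudy Moskov. Mat. Obshch. {\bf 4}, 125 (1955).
\bibitem{lax} P. D. Lax and R. S. Phillips, {\sl Scattering Theory} (Academic Press, 1967).
\bibitem{volovick} Y. Strauss, L. P. Horwitz and A. Volovick, quant-ph/0612027; see also Y. Strauss, arXiv:1407.6445.
\bibitem{bracken} A. J. Bracken and G. F. Melloy, J. Phys. A {\bf 27}, 2197 (1994).
\bibitem{paley} R. Paley and N. Wiener, {\sl Fourier Transforms in the Complex Domain} (AMS, 1934), Ch. I.
\bibitem{putrov} M. Mari\~no and P. Putrov, {\sl ABJM theory as a Fermi gas}, arXiv:1110.4066.
\bibitem{kallen} J. K\"all\'en and M. Mari\~no, arXiv:1308.6485; S. Codesido, A. Grassi and M. Mari\~no, arXiv:1409.1799.
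\bibitem{werner} R. Werner, J. Math. Phys. {\bf 27}, 793 (1986).
\end{thebibliography}

\end{document}
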